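\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{ques}[lemma]{Question}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\HC}{HC}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\title{Uryson width, volumes of balls, and greedy coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Guth proved that a closed Riemannian $n$-manifold whose unit balls have small enough volume has Uryson $(n-1)$-width at most 1. We prove this by coloring a fine net greedily and counting points.
\end{abstract}

\maketitle

The Uryson $q$-width $UW_q(X)$ of a compact metric space $X$ is the infimum of the numbers $W$ for which $X$ has a continuous map to a simplicial complex of dimension at most $q$, all of whose fibers have diameter at most $W$. It measures the scale at which $X$ starts to look $q$-dimensional. A long thin tube, for instance, has small 1-width, since it can be collapsed onto its core.

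Gromov conjectured in \cite{Gr2} that an $n$-manifold has small $(n-1)$-width as soon as its balls have small volume. Guth proved this in \cite{Gu3}, and our purpose is to give a simpler proof. Throughout, $\omega_n$ is the volume of the unit ball of $\RR^n$.

\begin{thm}[Guth] \label{main} Let $n \ge 1$ and $\epsilon_n = \omega_n / (2 \cdot 8^n \, n!)$. Let $(M^n, g)$ be a closed Riemannian manifold and let $R > 0$. If $\Vol B(x,R) \le \epsilon_n R^n$ for all $x \in M$, then $UW_{n-1}(M^n, g) \le R$.
\end{thm}

The hypothesis certainly holds when $\epsilon_n R^n$ is the total volume, so the theorem contains a global estimate.

\begin{corollary} Every closed Riemannian manifold $(M^n, g)$ satisfies
$$UW_{n-1}(M^n,g) \le \epsilon_n^{-1/n} \Vol(M^n,g)^{1/n}.$$
\end{corollary}

By \cite[Appendix 1]{Gr1}, this estimate implies Gromov's filling radius inequality, and hence his systolic inequality.

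Our proof of Theorem \ref{main} uses one fact from Riemannian geometry: very small balls have almost Euclidean volume. The rest is a lemma about finite graphs.

\subsection{A coloring lemma for graphs with small balls}

We give a graph $G$ its path metric $d_G$. The ball of radius $j$ about a vertex $x$ is the set of vertices $v$ with $d_G(x,v) \le j$.

\begin{lemma}[Coloring lemma] \label{color} Let $m, n \ge 1$ be integers, and let $G$ be a finite graph in which each ball of radius $m$ has fewer than $\binom{m+n}{n}$ vertices. Then the vertices of $G$ can be colored with $n$ colors so that $d_G(u,v) \le 2m-2$ whenever $u$ and $v$ are joined by a monochromatic path.
\end{lemma}

For $m=1$ this is the familiar fact that a graph with all degrees less than $n$ has a proper $n$-coloring. The proof for general $m$ is also greedy: each color in turn is given to as many of the remaining vertices as the conclusion allows.

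Here is why the lemma gives the theorem. Take $R=1$, and replace $M$ by a net of mesh about $1/m$. Once $m$ is large, each point of the net accounts for a volume of order $m^{-n}$. So a unit ball contains at most about $\epsilon_n m^n$ points of the net. We have no control over how large $m$ must be. But the threshold in the lemma is at least $m^n/n!$, so $m$ cancels. The $n$ colors then give a cover of $M$ by small sets with multiplicity at most $n$.

\subsection{Background on earlier proofs}

The proof in \cite{Gu3} builds on \cite{Gu2}. It maps $M$ to the nerve of a carefully chosen cover, and pushes the image down one skeleton at a time using an isoperimetric inequality. Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR} extended the theorem to metric spaces, with Hausdorff content in place of volume.

Papasoglu \cite{P1} found a much shorter argument, related to the minimal hypersurface method of Schoen and Yau and to its use in \cite{Gu1}. Nabutovsky \cite{N} streamlined it and improved the constant. Theirs is the simplest earlier proof that we know. One takes a hypersurface of almost least area among those that cut $M$ into small pieces. Comparison with spheres shows that its balls have small area, and one inducts on the dimension.

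The hypersurfaces in that argument are singular, so the induction has to run in a larger class of spaces. In \cite{P1} these are metric spaces with a restricted Hausdorff content. In \cite{N} they are Riemannian polyhedra, and one stays in this class by smoothing distance functions and applying Sard's theorem. Both versions need a coarea inequality in the larger class. Both must carry along the errors that come from using almost minimizers. Both must also, at each stage, build a map on the ambient space out of a map on the hypersurface.

These steps disappear if one passes to a finite set at the outset. Extremal sets then exist exactly, and the coarea inequality is replaced by Pascal's rule. The map is written down once, by a formula. The cost is in the constant, which \cite{Gu3} leaves unspecified: our $\epsilon_n^{-1/n}$ grows like $n^{3/2}$, while Nabutovsky's grows like $n$.

The idea behind Lemma \ref{color} is not ours. The comparison of an extremal set with a ball is Papasoglu's, and it has already been carried out in graphs. Papasoglu \cite[Section 2]{P2} proved a lemma of the same kind, with a different constant, in order to bound the asymptotic dimension of graphs of polynomial growth. He applied it to manifolds of bounded geometry through a net of fixed mesh. Avvakumov, Balitskiy, Hubard and Karasev \cite[Theorem 1.7]{ABHK} obtained binomial lower bounds for balls in essential simplicial complexes, and noted that their discrete systolic inequality implies the Riemannian one; see also \cite{KK} for chromatic numbers. Our proof of Lemma \ref{color} is the argument of \cite{ABHK}, with a bound on diameter in place of their condition on fundamental groups. What we add is the observation that such a lemma, applied to a net of arbitrarily small mesh, proves Guth's theorem outright, with no assumption of bounded geometry. We also add a weighted form of the lemma, which reaches Hausdorff content. We have not seen either of these in the literature.

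\subsection{Plan of the paper}

Section 1 deduces Theorem \ref{main} from the coloring lemma, and Section 2 proves the lemma. These two sections are the whole proof. The remaining sections are complements. Section 3 introduces weights and recovers the width estimate of \cite{LLNR}. Section 4 asks a question about the constant, and Section 5 treats complete manifolds and manifolds with boundary.

\section{Proof of the main theorem}

Rescale so that $R = 1$. Balls in $M$ are open, and $d$ is the Riemannian distance. Since $M$ is closed, $\Vol B(x,\delta) / (\omega_n \delta^n)$ tends to 1 as $\delta \to 0$, uniformly in $x$. So we can fix a positive integer $m$ such that, with $\delta = 1/(8m)$,
\begin{equation} \label{small}
\Vol B(x,\delta) > \tfrac12 \omega_n \delta^n \quad \text{for all } x \in M.
\end{equation}

Let $V \subset M$ be a maximal set of points at mutual distance at least $2\delta$. It is finite. The balls $B(v,\delta)$, $v \in V$, are disjoint, and the balls $B(v,2\delta)$ cover $M$. Form a graph $G$ on $V$ by joining distinct points $u$ and $v$ when $B(u,2\delta)$ meets $B(v,2\delta)$. Then $d(u,v) \le 4\delta \, d_G(u,v)$ for all $u, v \in V$.

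Suppose that the ball of radius $m$ about $v$ in $G$ has $N$ vertices. These vertices lie within distance $4m\delta = 1/2$ of $v$, so the $N$ disjoint $\delta$-balls around them lie in $B(v,1)$. This ball has volume at most $\epsilon_n$, and (\ref{small}) gives
$$ N < \frac{2\epsilon_n}{\omega_n \delta^n} = \frac{m^n}{n!} < \binom{m+n}{n}. $$

Hence we can color $V$ with $n$ colors as in Lemma \ref{color}. Let $K_1, \dots, K_S$ be the connected components of the subgraphs induced by the color classes, and put
$$ O_i = \bigcup_{v \in K_i} B(v, 2\delta). $$
These sets cover $M$, and
$$ \Diam O_i \le 2\delta + 4\delta(2m-2) + 2\delta < 1. $$
No edge joins two different components of the same color, so the corresponding sets $O_i$ are disjoint. Thus each point of $M$ lies in at most $n$ of the $O_i$.

It remains to take the usual map to the nerve. Define
\begin{equation} \label{nerve}
\phi_i(x) = \sum_{v \in K_i} \max\{0, \, 2\delta - d(x,v)\}, \qquad
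\pi = \frac{(\phi_1, \dots, \phi_S)}{\phi_1 + \dots + \phi_S}.
\end{equation}
The function $\phi_i$ is continuous, and it is positive exactly on $O_i$. So $\pi$ is a continuous map from $M$ to the standard simplex in $\RR^S$. At most $n$ coordinates of $\pi(x)$ are nonzero, so the image lies in the $(n-1)$-skeleton. Every point $y$ of the simplex has some coordinate $y_i > 0$, and then $\pi^{-1}(y) \subset O_i$. Therefore all fibers have diameter less than 1, and $UW_{n-1}(M^n,g) \le 1$. \qed

\section{Proof of the coloring lemma}

Call a set $C$ of vertices \emph{scattered} if $d_G(u,v) \le 2m-2$ whenever $u$ and $v$ are joined by a path with all its vertices in $C$. We must partition the vertices into $n$ scattered sets, some of which may be empty.

Let $A_n$ be the set of all vertices. For $k = n, n-1, \dots, 1$, let $C_k$ be a scattered subset of $A_k$ of the greatest possible cardinality, and put $A_{k-1} = A_k \setminus C_k$. It suffices to show that $A_0$ is empty.

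Suppose that $x \in A_0$. Let $B_j$ be the ball of radius $j$ about $x$ in $G$, and let $a(k,j) = |A_k \cap B_j|$. For $1 \le k \le n$ and $1 \le j \le m$, consider the following subset of $A_k$:
$$ C' = (C_k \setminus B_j) \cup (A_k \cap B_{j-1}). $$
Its two parts are disjoint, and no edge joins them. The first is scattered because it lies in $C_k$. The second is scattered because it lies in a ball of radius $m-1$. So $C'$ is scattered, and therefore $|C'| \le |C_k|$. This says that $|C_k \cap B_j| \ge |A_k \cap B_{j-1}|$. Adding $|A_{k-1} \cap B_j|$ to both sides, we get
$$ a(k,j) \ge a(k-1,j) + a(k,j-1). $$

Also $a(k,0) \ge 1$ and $a(0,j) \ge 1$, since $x$ is always counted. By Pascal's rule and induction on $k+j$, we have $a(k,j) \ge \binom{k+j}{k}$ for $0 \le k \le n$ and $0 \le j \le m$. In particular,
$$|B_m| = a(n,m) \ge \binom{m+n}{n},$$
contrary to the hypothesis. \qed

\section{A weighted coloring lemma}

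The proof of Theorem \ref{main} is now complete. In this section we show that the same method handles covers by sets of different sizes.

Given a family of sets, form the graph in which two members are adjacent when they intersect. A \emph{cluster} of the family is the union of the members in one connected component of this graph.

\begin{lemma} \label{weighted} Let $\cU$ be a finite family of nonempty bounded subsets of a metric space $X$, and let $t > 0$. Suppose that for all $x \in X$,
$$ \sum_{U \in \cU, \; U \cap B(x,t) \ne \emptyset} (\Diam U)^n < \frac{t^n}{n!}. $$
Then $\cU$ can be colored with $n$ colors so that every cluster of every color class has diameter at most $2t$.
\end{lemma}

\begin{proof} Call a subfamily scattered if its clusters have diameter at most $2t$. Define the $k$-weight of a subfamily to be the sum of $(\Diam U)^k$ over its members, with $0^0 = 1$. Put $\cA_n = \cU$. For $k = n, \dots, 1$, let $\cC_k$ be a scattered subfamily of $\cA_k$ of greatest $(k-1)$-weight, and put $\cA_{k-1} = \cA_k \setminus \cC_k$. We show that $\cA_0$ is empty.

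Suppose that a point $x$ lies in a member of $\cA_0$. For $0 < r \le t$, let $f_k(r)$ be the $k$-weight of the members of $\cA_k$ that meet $B(x,r)$. Say that a set is \emph{inner} at $r$ if it lies in $B(x,r)$, and \emph{crossing} at $r$ if it meets both $B(x,r)$ and its complement.

Remove from $\cC_k$ all members that meet $B(x,r)$, and then add all inner members of $\cA_k$. The added sets are disjoint from the retained ones, so the result is scattered. By the choice of $\cC_k$, the $(k-1)$-weight of the inner members of $\cA_{k-1}$ is at most that of the crossing members of $\cC_k$. Adding the crossing members of $\cA_{k-1}$ to both sides gives
$$ f_{k-1}(r) \le \sum_{U \in \cA_k \text{ crossing at } r} (\Diam U)^{k-1}. $$

The radii at which $U$ is crossing lie in an interval of length at most $\Diam U$. If one of them is at most $s$, then $U$ meets $B(x,s)$. Hence $\int_0^s f_{k-1}(r) \, dr \le f_k(s)$ for $0 < s \le t$. Since $f_0 \ge 1$, it follows that $f_n(t) \ge t^n/n!$, a contradiction.
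\end{proof}

The Hausdorff content $\HC_n(E)$ is the infimum of $\sum r_i^n$ over countable covers of $E$ by open balls $B(x_i,r_i)$. A metric space is proper if its closed balls are compact. The next theorem answers the first two open questions in \cite{Gu3}. Apart from the value of the constant, it is due to \cite{LLNR}, and it was reproved in \cite{P1} and \cite{N}. Our choice of cover follows the case $n=1$ in \cite{P1}.

\begin{thm} \label{content} Let $X$ be a proper metric space and let $R > 0$. Suppose that every closed ball of radius $R$ has $\HC_n$ less than $\eta = R^n/(6 \cdot 4^n \, n!)$. Then $X$ has a continuous map to a locally finite simplicial complex of dimension at most $n-1$, with all fibers of diameter at most $R$.
\end{thm}

\begin{proof} Fix $x_0 \in X$. For $j \ge 0$, let $Z_j$ be the compact set where $jR \le d(x_0, \cdot) \le (j+1)R$. Among the finite covers of $Z_j$ by open balls with radii $r_i \le R/4$, choose one, $\cU_j$, for which $\sum r_i^n$ is within $\eta$ of the infimum. Discard any ball that misses $Z_j$.

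Let $x \in X$. The balls of $\cU_j$ that meet $B(x,R/2)$ lie in $B(x,R)$. We could replace them by a finite cover of the closed $R$-ball about $x$ with $\sum r_i^n < \eta$; its radii are automatically less than $R/4$. So the balls in question contribute less than $2\eta$ to the sum for $\cU_j$. There are no such balls unless $Z_j$ meets $B(x,R)$, which happens for at most three values of $j$. Thus $\cU = \bigcup_j \cU_j$ is a locally finite cover of $X$, and
$$ \sum_{U \in \cU, \; U \cap B(x,R/2) \ne \emptyset} (\Diam U)^n < 3 \cdot 2^n \cdot 2\eta = \frac{(R/2)^n}{n!}. $$

Color each family $\cU_0 \cup \dots \cup \cU_j$ by Lemma \ref{weighted} with $t = R/2$. Pass to a subsequence of these colorings along which the color of every ball is eventually constant. In the limit coloring, two points of a monochromatic cluster are linked by a finite monochromatic chain of balls, so they are at distance at most $R$.

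The monochromatic clusters therefore form a locally finite open cover of multiplicity at most $n$ by sets of diameter at most $R$. Its nerve is locally finite because $X$ is proper. Formula (\ref{nerve}), with $2\delta$ replaced by the radius of each ball, gives the required map to the nerve.
\end{proof}

\section{An open problem}

Nabutovsky \cite{N} expects the best constant in the inequality between width and $\Vol^{1/n}$ to have order $\sqrt n$. In Section 1 we may take $m$ as large as we like, so this would follow from a positive answer to a question about finite graphs.

\begin{ques} Is there an absolute constant $c > 0$ such that, for every $n$ and all sufficiently large $m$, Lemma \ref{color} holds with $(cm)^n$ in place of $\binom{m+n}{n}$?
\end{ques}

Indeed, the argument of Section 1 would then work with $\epsilon_n = \frac12 \omega_n (c/8)^n$.

\section{Appendix: complete manifolds, with or without boundary}

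The appendix of \cite{Gu3} extends Theorem \ref{main} to compact manifolds with boundary and to complete manifolds. Both extensions follow from Theorem \ref{content}.

\begin{corollary} Let $(M^n,g)$ be a Riemannian manifold, possibly with boundary, that is complete as a metric space. Suppose that $\Vol B(x,R) < \omega_n R^n/(6 \cdot 16^n \, n!)$ for all $x \in M$. Then $M$ has a continuous map to a locally finite simplicial complex of dimension at most $n-1$, with all fibers of diameter at most $R$.
\end{corollary}

\begin{proof} We may assume that $M$ is connected. As a complete, locally compact length space, it is proper. Riemannian volume equals $n$-dimensional Hausdorff measure, and a set of diameter $D$ lies in a closed ball of radius $D$. Hence $\HC_n(E) \le 2^n \omega_n^{-1} \Vol(E)$ for compact $E \subset M$. Every closed ball of radius $R/2$ therefore has content less than $(R/2)^n/(6 \cdot 4^n \, n!)$. Apply Theorem \ref{content} with $R/2$ in place of $R$.
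\end{proof}

\begin{thebibliography}{LLNR}

\bibitem[ABHK]{ABHK} Avvakumov, S., Balitskiy, A., Hubard, A. and Karasev, R., Systolic inequalities for the number of vertices, arXiv:2106.10429.

\bibitem[Gr1]{Gr1} Gromov, M., Filling Riemannian manifolds, J. Differential Geom. 18 (1983), 1--147.

\bibitem[Gr2]{Gr2} Gromov, M., Large Riemannian manifolds, in {\it Curvature and topology of Riemannian manifolds}, Lecture Notes in Math. 1201, Springer, 1986, 108--121.

\bibitem[Gu1]{Gu1} Guth, L., Systolic inequalities and minimal hypersurfaces, Geom. Funct. Anal. 19 (2010), 1688--1692.

\bibitem[Gu2]{Gu2} Guth, L., Volumes of balls in large Riemannian manifolds, Ann. of Math. (2) 173 (2011), 51--76.

\bibitem[Gu3]{Gu3} Guth, L., Volumes of balls in Riemannian manifolds and Uryson width, J. Topol. Anal. 9 (2017), 195--219; arXiv:1504.07886.

\bibitem[KK]{KK} Kamal, A. and Karasev, R., Systolic inequalities and chromatic number, arXiv:2210.17090.

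\bibitem[LLNR]{LLNR} Liokumovich, Y., Lishak, B., Nabutovsky, A. and Rotman, R., Filling metric spaces, Duke Math. J. 171 (2022), 595--632.

\bibitem[N]{N} Nabutovsky, A., Linear bounds for constants in Gromov's systolic inequality and related results, Geom. Topol. 26 (2022), 3123--3142.

\bibitem[P1]{P1} Papasoglu, P., Uryson width and volume, Geom. Funct. Anal. 30 (2020), 574--587.

\bibitem[P2]{P2} Papasoglu, P., Polynomial growth and asymptotic dimension, arXiv:2107.01972.

\end{thebibliography}
\end{document}
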